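\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\PC}{\mathrm{PC}^{\bowtie}}
\newcommand{\IET}{\mathrm{IET}^{\bowtie}}
\newcommand{\IETp}{\mathrm{IET}^{+}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\Symf}{\operatorname{Sym}_{\mathrm{fin}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Stable Realizations and Piecewise Continuous Groups}
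\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer three questions of Cornulier on lifting groups of piecewise continuous transformations of the circle, defined modulo finite sets, to groups of permutations. For every $n\geq 1$ we construct a finitely generated amenable group which lifts after $n$ points are added to the circle, and not after fewer. Thus stable realizability does not imply realizability. We show that the group of interval exchanges with flips with parameters in a subgroup $\Lambda$ of the circle is realizable, or stably realizable, exactly when $\Lambda$ is torsion. This settles the open case of rank one. Finally, we lift the group of all interval exchanges with flips to a group of measure preserving Borel bijections.
\end{abstract}

\maketitle

\section*{Introduction}
A permutation of the circle $\bS=\R/\Z$ is piecewise continuous if it is continuous outside a finite set. One usually disregards the values at the discontinuities, and so works with the quotient in the extension
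\begin{equation}\label{eqn:extension}\tag{$*$}
    1\to \Symf(\bS)\to \widehat{\PC}\to \PC\to 1\ .
\end{equation}
Here $\widehat{\PC}$ is the group of piecewise continuous permutations and $\Symf(\bS)$ consists of the permutations of finite support. A subgroup $G\leq\PC$ is \emph{realizable} if \eqref{eqn:extension} splits over $G$. It is \emph{stably realizable} if it lifts to an action on $\bS\sqcup Y$ for some set $Y$, in such a way that each element fixes all but finitely many points of $Y$.

Orientation preserving groups, such as the group $\IETp$ of interval exchanges, are realized by their right continuous representatives. This choice is no longer multiplicative in the group $\IET$ of interval exchanges with flips. Cornulier studied the resulting lifting problem in \cite{CorReal}, as an instance of his theory of near actions \cite{CorNear}. He showed that finitely generated abelian subgroups of $\PC$ are realizable, that $\IETp$ has essentially two realizations, and that $\IET$ has a finitely generated subgroup which is not realizable. His negative results concern groups whose parameters lie in a subgroup $\Lambda\leq\bS$ of rank at least two.

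A near action has two standard cohomological obstructions to stable realizability, the index character and the Kapoudjian class. Neither helps on the circle. The index vanishes by the definition of $\PC$, and Lacourte proved that the Kapoudjian class vanishes as well \cite{Lacourte}, answering \cite[Question 1.15]{CorReal}. The following questions were raised alongside that one.\footnote{We use the numbering of the arXiv version of \cite{CorReal}. The group $\IET_\Lambda$ is defined in Section \ref{subsec:PC}.}
\begin{enumerate}[(1)]
    \item Let $\Lambda$ be virtually infinite cyclic. Is $\IET_\Lambda$ realizable, or stably realizable \cite[Question 1.12]{CorReal}?
    \item Is there a subgroup of $\PC$ that is stably realizable but not realizable \cite[Question 1.13]{CorReal}?
    \item Is $\IET$ realizable in the measurable sense, that is, by measure preserving permutations of $\bS$ which agree with the given maps outside null sets \cite[Question 1.16]{CorReal}?
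\end{enumerate}

In this paper we answer all three. Our main result, Theorem \ref{thm:defect}, gives a positive answer to (2) in a quantitative form: for every $m\geq2$ there is a finitely generated amenable group $G_m\leq\PC$ such that
\[
    G_m \text{ is realizable on } \bS\sqcup Y \quad\Longleftrightarrow\quad |Y|\geq m-1\ .
\]
Both parts of (1) have a negative answer. In Theorem \ref{thm:flip} we show that the interval exchanges with parameters in $\Z\theta$, for a single irrational $\theta$, together with one reflection already generate a group $\Gamma$ that is not stably realizable. This leads to a classification for all $\Lambda$ in Corollary \ref{cor:classification}. The results are collected in Table \ref{tab:results}.

\begin{table}[ht]
    \centering
    \begin{tabular}{|l|c|}
         \hline
         Group & Least number of added points \\
         \hline
         $\IETp_\Lambda$ & $0$ \\
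         $\IET_\Lambda$, $\Lambda$ torsion & $0$ \\
         $\IETp_\Lambda\lneq H\leq\IET_\Lambda$, $\Lambda$ not torsion & not stably realizable \\
         $G_m$ & $m-1$ \\
         \hline
    \end{tabular}
    \vspace{2mm}
    \caption{\label{tab:results} Realizability on $\bS\sqcup Y$.}
    \vspace{-6mm}
\end{table}

Question (3) has a positive answer by Theorem \ref{thm:measurable}, whose proof is short and independent of the rest. Under the continuum hypothesis such a lift also follows from a general theorem of T\"ornquist \cite{Tornquist}. Our construction needs no set theoretic assumption.

The answers to (1) and (2) have a common source. In any realization of $\IETp_{\Z\theta}$, the group action assigns to all but finitely many points of the circle a position, together with a side if that position lies in $\Z\theta$. A reflection exchanges the two sides, so it forces the points over $\Z\theta$ to come in pairs. This parity obstruction proves Theorem \ref{thm:flip}. To obtain $G_m$ we pass to an extension $\hG$ of $\Gamma$ by a finitary symmetric group, chosen so that the obstruction disappears at the cost of exactly one point. We embed $\hG$ in $\PC$ by means of a Denjoy circle, which leaves one point to spare, and use a cyclic group to multiply the cost by $m$.

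Recovering a space from the subgroups of small support is a familiar technique for topological full groups. Our Proposition \ref{prop:locate} is close in spirit to the much more general rigidity theorems of Matte Bon \cite{MatteBon}, and we give a direct proof of the case we need. The device of representing the points moved by a finitary symmetric group by intervals goes back at least to the embeddings into Thompson's group $V$ in \cite{BMN}.

Section \ref{sec:prelim} fixes the terminology and recalls what we use about Sturmian full groups. In Section \ref{sec:local} we construct the position map, and in Section \ref{sec:flips} we apply it to interval exchanges with flips. The groups $G_m$ are the subject of Section \ref{sec:stable}. Measurable realizations are treated in Section \ref{sec:measurable}.

\section{Preliminaries}\label{sec:prelim}
Throughout, \emph{almost all} means all but finitely many, and \emph{almost everywhere} is used in the same sense. A group \emph{moves} a point if one of its elements does. For an infinite set $L$ we write $\Alt(L)$ for the simple group of even permutations of finite support.

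\subsection{Near actions}
By a \emph{near action} of a group $G$ on a set $Z$ we mean a homomorphism $G\to\Sym(Z)/\Symf(Z)$.\footnote{These are the balanced near actions of \cite{CorNear}.} For each $g\in G$ the point $gz$ is thus defined up to a change for finitely many $z\in Z$.

\begin{definition}
Let $G$ have a near action on $Z$.
\begin{enumerate}[(i)]
    \item A \emph{model} of $Z$ is an action $\rho$ of $G$ on a set $\Omega$ such that $\Omega\triangle Z$ is finite and, for every $g\in G$, we have $\rho(g)z=gz$ for almost all $z\in Z$.
    \item A \emph{realization on $Z\sqcup Y$} is an action $\rho$ of $G$ on $Z\sqcup Y$ such that, for every $g\in G$, we have $\rho(g)z=gz$ for almost all $z\in Z$ and $\rho(g)y=y$ for almost all $y\in Y$.
\end{enumerate}
The near action is \emph{realizable} if it has a realization with $Y=\emptyset$, and \emph{stably realizable} if it has one for some $Y$.
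\end{definition}

When $\Omega\triangle Z$ is finite we put
\[
    [\Omega:Z]=|\Omega\setminus Z|-|Z\setminus\Omega|\ .
\]
This is the sum of the finitely supported function $1_\Omega-1_Z$, so it is additive under finite disjoint unions. Suppose that $P\colon\Omega\to B$ and $q\colon Z\to B$ agree almost everywhere on $\Omega\cap Z$ and that $q$ has finite fibres. Then $P$ has finite fibres and
\begin{equation}\label{eqn:count}
    [\Omega:Z]=\sum_{x\in B}\big(|P^{-1}(x)|-|q^{-1}(x)|\big)\ ,
\end{equation}
where only finitely many terms are non-zero.

The next lemma is a form of the rigidity of one-ended groups from \cite{CorNear}.

\begin{lemma}\label{lem:plane}
Let $\Z^2$ act freely on $Z$. Then every model $\Omega$ of $Z$ satisfies $[\Omega:Z]\geq0$.
\end{lemma}
\begin{proof}
Write the action on $Z$ additively and the action on $\Omega$ as $\rho$. There is a finite set $B\subset Z$, meeting each orbit in a square or not at all, such that every $z\in Z\setminus B$ lies in $\Omega$ and satisfies $\rho(\pm e_i)z=z\pm e_i$ for $i=1,2$. The complement of a square in $\Z^2$ is connected. Following a path that avoids $B$, we see that $\rho(v)z=z+v$ whenever $z,z+v\notin B$.

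Choose one point $z\notin B$ in each orbit and put $\varphi(z+v)=\rho(v)z$. The map $\varphi\colon Z\to\Omega$ is equivariant and is the identity outside $B$. If $\varphi(z)=\varphi(z')$, choose $v$ with $z+v,z'+v\notin B$. Applying $\rho(v)$ gives $z+v=z'+v$. Hence $\varphi$ is injective and $[\Omega:Z]=|\Omega\setminus\varphi(Z)|\geq0$.
\end{proof}

\subsection{Piecewise continuous transformations}\label{subsec:PC}
The group $\PC$ has a near action on $\bS$ by definition. Its elements are piecewise strictly monotone, so it has a genuine action on the set $\bS^\pm=\{x^+,x^-:x\in\bS\}$, where $x^+$ and $x^-$ stand for the germs of right and left neighbourhoods of $x$. For $E\subset\bS$ we define $E^+$, $E^-$ and $E^\pm$ accordingly.

Let $\Lambda$ be a subgroup of $\bS$. The group $\IET_\Lambda$ consists of those $g\in\PC$ for which $\bS$ can be cut at finitely many points of $\Lambda$ so that, on each of the resulting arcs, $g$ has the form $x\mapsto\pm x+\lambda$ with $\lambda\in\Lambda$. Allowing only the sign $+$ gives the subgroup $\IETp_\Lambda$. We drop the index when $\Lambda=\bS$. The group $\IET_\Lambda$ has a genuine action on $\bS\setminus\Lambda$.

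\subsection{The Sturmian full group}\label{subsec:sturmian}
Fix an irrational number $\theta\in(0,1)$ and let $\Lambda_\theta=\Z\theta\subset\bS$. Doubling the points of $\Lambda_\theta$ produces the Cantor set
\[
    X=(\bS\setminus\Lambda_\theta)\sqcup\Lambda_\theta^\pm\ ,\qquad p\colon X\to\bS\ ,
\]
whose clopen subsets are the finite unions of arcs $[a^+,b^-]$ with $a,b\in\Lambda_\theta$. The rotation $r$ by $\theta$ acts on $X$ as a Sturmian subshift. It is minimal and has a unique invariant probability measure $\mu$. The reflection $s(x)=-x$ acts on $X$ as well, with $s(y^\pm)=(-y)^\mp$. Let $D$ be the group of isometries generated by $r$ and $s$, and put
\[
    F=\IETp_{\Lambda_\theta}\ ,\qquad \Gamma=F\rtimes\langle s\rangle\leq\IET_{\Lambda_\theta}\ .
\]
The group $F$ is the topological full group of $(X,r)$.

For a clopen set $U\subset X$ let $F_U$ be the group of elements of $F$ that are the identity outside $U$. Put $A_U=[F_U,F_U]$ and $A=A_X$. If $U\neq\emptyset$, the first return map $r_U\in F_U$ moves every point of $U$, and $F_U$ is the topological full group of the Cantor minimal system $(U,r_U)$. We use the following published results.
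\begin{enumerate}[(F1)]
    \item The commutator subgroup of the topological full group of a Cantor minimal system is simple \cite[Theorem 4.9]{Matui}. Thus $A_U$ is simple for $U\neq\emptyset$.
    \item If $B,C\subset X$ are disjoint clopen sets with $\mu(B)<\mu(C)$, there is $t\in F$ with $t^2=1$ and $tB\subset C$ that is the identity outside $B\cup tB$ \cite[Lemma 2.5]{GlasnerWeiss}.
    \item The group $F$ is finitely generated \cite[Section 5]{Matui} (here $K^0(X,r)\cong\Z^2$) and amenable \cite{JuschenkoMonod}.
\end{enumerate}

\begin{lemma}\label{lem:AU}
Let $U\subset X$ be a non-empty clopen set.
\begin{enumerate}[(i)]
    \item If $V\subset U$ is clopen and $\mu(V)<\mu(U)/3$, there is $c\in A_U$ with $cV\cap V=\emptyset$.
    \item The group $A_U$ contains an element of infinite order.
    \item There is a finite subset of $A$ such that each point of $X$, and almost every point of $\bS$, is moved by one of its elements.
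\end{enumerate}
\end{lemma}
\begin{proof}
For (i), two applications of (F2) give involutions $t_1,t_2\in F_U$ that exchange $V$ with $t_1V$ and with $t_2V$ respectively, where $V$, $t_1V$ and $t_2V$ are disjoint. Their commutator permutes these three sets cyclically. For (ii), take $V\neq\emptyset$ and $c$ as in (i). The commutator $[r_V,c]$ acts on $V$ as $r_V$. For (iii), every point of $X$ has a clopen neighbourhood that is displaced by an element of $A$, and $X$ is compact. The assertion about $\bS$ follows because an element of $F$ that moves a point of $p^{-1}(x)$ and is continuous at $x$ also moves $x$.
\end{proof}

\section{Local actions of the Sturmian full group}\label{sec:local}
We start with a property that all realizations share.

\begin{definition}
An action of $F$ on a set $\Omega$ is \emph{local} if, whenever $U,V\subset X$ are disjoint clopen sets, $g\in F_U$ and $h\in F_V$, only finitely many points of $\Omega$ are moved by both $g$ and $h$.
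\end{definition}

Since $p(U)\cap p(V)$ is finite, every realization of $F$ on $\bS\sqcup Y$ is local.

\begin{prop}\label{prop:locate}
Let $F$ act locally on $\Omega$ and let $W$ be the set of points moved by $A$. There is a unique map $\pi\colon W\to X$ such that, for all $\omega\in W$ and all clopen $U\subset X$,
\begin{equation}\label{eqn:locate}
    A_U \text{ moves }\omega\quad\Longleftrightarrow\quad\pi(\omega)\in U\ .
\end{equation}
\end{prop}
\begin{proof}
We first show that, for disjoint non-empty clopen sets $U$ and $V$, no point is moved by both $A_U$ and $A_V$. Let $h\in A_V$ and let $\Sigma\subset\Omega$ be the set of points moved by $h$. The group $A_U$ commutes with $h$, so it preserves $\Sigma$. By locality it acts on $\Sigma$ by permutations of finite support, and these have finite order. By Lemma \ref{lem:AU}(ii) the action of $A_U$ on $\Sigma$ is not faithful, so by (F1) it is trivial.

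Next let $X=U_1\sqcup\dots\sqcup U_k$ be a partition into non-empty clopen sets, and suppose that $\omega\in\Omega$ is fixed by every $A_{U_i}$. We claim that $\omega\notin W$. Put $\varepsilon=\min_i\mu(U_i)/3$ and let $V$ be clopen with $\mu(V)<\varepsilon$. Applying Lemma \ref{lem:AU}(i) to each $V\cap U_i$ gives $c\in A_{U_1}\times\dots\times A_{U_k}$ with $cV\cap V=\emptyset$. If $A_V$ moved $\omega$, then $A_{cV}=cA_Vc^{-1}$ would move $c\omega=\omega$, contrary to the first paragraph. So $\omega$ is fixed by all $A_V$ with $\mu(V)<\varepsilon$. These groups generate a non-trivial normal subgroup of $A$, which is $A$ by (F1). This proves the claim.

Now let $\omega\in W$. If every point of $X$ had a clopen neighbourhood $U$ such that $A_U$ fixes $\omega$, compactness would give a partition as in the claim. Hence there is $\xi\in X$ such that $A_U$ moves $\omega$ for all clopen $U\ni\xi$. If $\xi\notin U$, then $A_{X\setminus U}$ moves $\omega$, so $A_U$ does not. Thus $\pi(\omega)=\xi$ satisfies \eqref{eqn:locate}. It is unique because clopen sets separate points.
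\end{proof}

\begin{lemma}\label{lem:equivariant}
Let $F\leq H\leq\PC$, and let $H$ act on $\Omega$ so that the action of $F$ is local. Let $U\subset X$ be clopen and suppose that $h\in H$ agrees almost everywhere on $p(U)$ with an isometry $d\in D$. Then $h$ maps $\pi^{-1}(\xi)$ bijectively onto $\pi^{-1}(d\xi)$ for every $\xi\in U$. In particular, $W$ is $F$-invariant and $\pi$ is $F$-equivariant.
\end{lemma}
\begin{proof}
For clopen $V\subset U$ and $g\in F_V$ we have $hgh^{-1}=dgd^{-1}$ in $\PC$. Hence $hA_Vh^{-1}=A_{dV}$. Suppose that $\pi(\omega)=\xi\in U$. Then $A_{dV}$ moves $h\omega$ for every clopen $V$ with $\xi\in V\subset U$. So $h\omega\in W$ and $\pi(h\omega)=d\xi$. The same argument applies to $h^{-1}$, $d^{-1}$ and $dU$.
\end{proof}

In particular, the cardinality of $\pi^{-1}(\xi)$ is constant along $r$-orbits. We denote its values on the orbits $\Lambda_\theta^+$ and $\Lambda_\theta^-$ by $n_+$ and $n_-$.

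In a realization, a point has its original position on the circle as well as the position $p\pi(\omega)$. The following lemma will show that the two almost always agree.

\begin{lemma}\label{lem:itinerary}
Let $R$ and $T$ be permutations of a set $W$ and let $q,q'\colon W\to\bS$ be maps. Suppose that for almost all $w\in W$
\begin{enumerate}[(i)]
    \item $q(Rw)=q(w)+\theta$ and $q'(Rw)=q'(w)+\theta$,
    \item if $q(w)\notin[0,\theta]$, then $Tw=w$,
    \item if $q'(w)\in(0,\theta)$, then $Tw\neq w$.
\end{enumerate}
Then $q=q'$ almost everywhere.
\end{lemma}
\begin{proof}
Let $E$ be the finite set on which one of the conditions fails. Only finitely many $R$-orbits meet $E$, and each of them is either finite or has a first and a last point in $E$. So for almost all $w$, either $R^nw\notin E$ for all $n\geq0$, or $R^nw\notin E$ for all $n<0$. Fix such a $w$ and let $n$ run through the corresponding range. By (i) we have $q(R^nw)=q(w)+n\theta$ and $q'(R^nw)=q'(w)+n\theta$.

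Suppose that $\delta=q(w)-q'(w)\neq0$. The open set
\[
    \{x\in(0,\theta): x+\delta\notin[0,\theta]\}
\]
is non-empty, since a non-trivial rotation cannot map the arc $[0,\theta]$ into itself. Half-orbits of $r$ are dense, so this set contains $q'(R^nw)$ for some $n$ in our range. Then (ii) and (iii) contradict each other at $R^nw$.
\end{proof}

We will always apply this lemma with $R$ induced by $r$ and $T$ induced by $r_I$, where $I=[0^+,\theta^-]$. If $q'=p\pi$, then the part of (i) concerning $q'$ and condition (iii) hold everywhere, because $\pi$ is equivariant and $r_I$ moves every point of $I$. It does no harm if $q$ or $q'$ is undefined at finitely many points.

\section{Interval exchanges with flips}\label{sec:flips}
We now apply the position map to realizations on the circle.

\begin{prop}\label{prop:position}
Consider a realization of $F$ on $\bS\sqcup Y$. Then $W\triangle\bS$ is finite, and $p\pi\colon W\to\bS$ is a bijection that is the identity almost everywhere. In particular, $n_++n_-=1$.
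\end{prop}
\begin{proof}
The set $\bS\setminus W$ is finite by Lemma \ref{lem:AU}(iii). Since $\pi$ is equivariant, $r$ moves every point of $W$. It fixes almost all points of $Y$, so $W\cap Y$ is finite. Lemma \ref{lem:itinerary} with $q=\id$ and $q'=p\pi$ shows that $p\pi(w)=w$ for almost all $w$. Hence almost all fibres of $p\pi$ have exactly one element. The cardinality of the fibres is constant on the cosets of $\Lambda_\theta$, which are infinite. So all fibres have one element. The fibre over a point of $\Lambda_\theta$ has $n_++n_-$ elements.
\end{proof}

\begin{theorem}\label{thm:flip}
Let $\theta$ be irrational. Suppose that $H\leq\PC$ contains $\IETp_{\Z\theta}$ and an element that agrees with $x\mapsto-x$ on some non-empty open arc. Then $H$ is not stably realizable. In particular, the finitely generated group $\Gamma$ is not stably realizable.
\end{theorem}
\begin{proof}
Suppose that $H$ has a realization on $\bS\sqcup Y$. Choose a non-empty clopen set $U\subset X$ such that $p(U)$ lies in the given arc, and a point $y^+\in U\cap\Lambda_\theta^+$. By Lemma \ref{lem:equivariant} the fibres of $\pi$ over $y^+$ and over $s(y^+)=(-y)^-$ are in bijection. Thus $n_+=n_-$, which contradicts $n_++n_-=1$.
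\end{proof}

For the sake of a complete classification we include the elementary torsion case.

\begin{prop}\label{prop:torsion}
If $\Lambda\leq\bS$ is torsion, then $\IET_\Lambda$ is realizable.
\end{prop}
\begin{proof}
Write $\Lambda$ as an increasing union of finite groups $\Lambda_n$ for $n\geq1$. Then $\IET_\Lambda$ is the increasing union of the finite groups $H_n=\IET_{\Lambda_n}$. Let $M_n=\{x\in\bS:2x\in\Lambda_n\}$, which consists of $\Lambda_n$ and the midpoints of its complementary arcs, and let $M=\bigcup_nM_n$.

The finite $H_n$-sets $M_{n+1}\setminus M_n$ and $(\Lambda_{n+1}\setminus\Lambda_n)^\pm$ have the same cardinality. In both, the stabiliser of a point is the group of elements that are the identity on the component of $\bS\setminus\Lambda_n$ containing it. These subgroups are all conjugate in $H_n$, so the two $H_n$-sets are isomorphic. Choose such isomorphisms for all $n$, as well as a bijection $M_1\to\Lambda_1^\pm$. Together they form a bijection $M\to\Lambda^\pm$. Use it to transport the action of $\IET_\Lambda$ on $\Lambda^\pm$ to $M$, and keep the given action on $\bS\setminus M$. An element of $H_n$ then acts in the given way outside the finite set $M_n$.
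\end{proof}

\begin{corollary}\label{cor:classification}
Let $\Lambda\leq\bS$ and $\IETp_\Lambda\leq H\leq\IET_\Lambda$. The following are equivalent:
\begin{enumerate}[(i)]
    \item $H$ is realizable,
    \item $H$ is stably realizable,
    \item $\Lambda$ is torsion or $H=\IETp_\Lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
Proposition \ref{prop:torsion} and the right continuous representatives show that (iii) implies (i), and (i) clearly implies (ii). Suppose that (iii) fails. Then $\Lambda$ contains an irrational $\theta$, and some element of $H$ has the form $x\mapsto\lambda-x$ on an arc, with $\lambda\in\Lambda$. After composing it with the rotation by $-\lambda$ we may apply Theorem \ref{thm:flip}.
\end{proof}

\begin{remark}
Proposition \ref{prop:position} also shows that Cornulier's uniqueness theorem for realizations of $\IETp$ already holds for the finitely generated group $F$. Indeed, if $Y=\emptyset$, then \eqref{eqn:count} gives $W=\bS$, so $p\pi\in\Symf(\bS)$. This permutation conjugates the given realization to the right continuous one if $n_+=1$, and to the left continuous one if $n_-=1$.
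\end{remark}

\section{Stable realizations}\label{sec:stable}
We keep $\theta$ fixed and write $\Lambda=\Lambda_\theta$ in this section. Add one point to $\Lambda$ to form $L=\Lambda\sqcup\{\ast\}$, and let
\[
    \hG=\{(g,\sigma)\in\Gamma\times\Sym(L)\ :\ \sigma(y)=g(y)\text{ for almost all }y\in\Lambda\}\ .
\]
Every element of $\Gamma$ is represented by a permutation of $\bS$ that preserves $\Lambda$, because this is true for $s$ and for the elements of $F$. We therefore have an extension
\[
    1\to\Symf(L)\to\hG\to\Gamma\to1\ .
\]
The group $\hG$ acts on $L$. Through $\Gamma$ it also has an action on $X$ and a near action on $\bS$. Its action on $(\bS\setminus\Lambda)\sqcup L$ is a model of $\bS$ with one additional point.

\begin{lemma}\label{lem:fg}
The group $\hG$ is finitely generated and amenable.
\end{lemma}
\begin{proof}
By (F3), $\Gamma$ has both properties. The kernel $\Symf(L)$ is locally finite, so $\hG$ is amenable. Let $\hat r$ be the lift of $r$ that translates $\Lambda$ and fixes $\ast$. The conjugates of the transpositions $(0\ \theta)$ and $(0\ \ast)$ under powers of $\hat r$ generate $\Symf(L)$. So $\hG$ is finitely generated.
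\end{proof}

\subsection{Models for $\hG$}
We will show that the additional point cannot be avoided. The kernel is handled by the following form of a classical fact about finitary actions.

\begin{lemma}\label{lem:alt}
Let $\hG$ act on a set $\Omega$ so that $\Alt(L)$ acts by permutations of finite support. Let $\Omega_1$ be the set of points moved by $\Alt(L)$. Then there is a $\hG$-equivariant map $\ell\colon\Omega_1\to L$, all of whose fibres have the same finite cardinality $b\geq0$.
\end{lemma}
\begin{proof}
Let $\omega\in\Omega_1$. Choose a $3$-cycle $t$ that moves $\omega$, and let $E\subset L$ be its support. The infinite simple group $\Alt(L\setminus E)$ commutes with $t$, so it preserves the finite set of points of $\Omega$ moved by $t$. It must act trivially on this set, and thus fixes $\omega$.

For finite sets $E,E'\subset L$ the groups $\Alt(L\setminus E)$ and $\Alt(L\setminus E')$ generate $\Alt(L\setminus(E\cap E'))$. Hence there is a smallest finite set $E(\omega)$ such that $\Alt(L\setminus E(\omega))$ fixes $\omega$. It is non-empty, and $E(\gamma\omega)=\gamma E(\omega)$ for all $\gamma\in\hG$.

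Let $k=|E(\omega)|$. Every $k$-element subset of $L$ is of the form $E(\omega')$, since $\Alt(L)$ permutes these subsets transitively. If $k\geq2$, a $3$-cycle would move infinitely many of them, and hence infinitely many points of $\Omega$. So $E(\omega)=\{\ell(\omega)\}$ for some $\ell(\omega)\in L$. The fibres of $\ell$ have equal cardinality by transitivity. They are finite because a $3$-cycle moves every point in three of them.
\end{proof}

\begin{prop}\label{prop:excess}
Every model $\Omega$ of the near action of $\hG$ on $\bS$ satisfies $[\Omega:\bS]\geq1$. Every model $\Omega$ of the action of $\hG$ on $X$ satisfies $[\Omega:X]\geq0$.
\end{prop}
\begin{proof}
We treat both cases together. Let $(Z,q)$ be either $(\bS,\id)$ or $(X,p)$, and let $\Omega$ be a model of $Z$. The near action of $\Symf(L)$ on $Z$ is trivial, so this group acts on $\Omega$ by permutations of finite support. Let $\Omega_1$, $\ell$ and $b$ be as in Lemma \ref{lem:alt}.

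Let $\Omega_0$ be the set of points fixed by $\Symf(L)$. A point outside $\Omega_0\sqcup\Omega_1$ is moved by every transposition, so there are only finitely many such points. The action on $\Omega_0$ descends to $\Gamma$. Its restriction to $F$ is local, because lifts of elements with disjoint supports move only finitely many common points of $\Omega$. Let $W\subset\Omega_0$ and $\pi\colon W\to X$ be as in Proposition \ref{prop:locate}. By Lemma \ref{lem:AU}(iii), $\Omega_0\setminus W$ is finite. Since $s\in\Gamma$, Lemma \ref{lem:equivariant} gives $n_+=n_-$.

The set $\Omega'=\Omega_1\sqcup W$ is therefore cofinite in $\Omega$. Define
\[
    P\colon\Omega'\to\bS\sqcup\{\ast\}\ ,\qquad P|_{\Omega_1}=\ell\ ,\quad P|_W=p\pi\ .
\]
We claim that $P=q$ almost everywhere. Let $R$ and $T$ be the permutations of $\Omega$ given by lifts of $r$ and $r_I$ to $\hG$. They preserve $W$ and $\Omega_1$. The hypotheses of Lemma \ref{lem:itinerary} that concern $q$ hold because $\Omega$ is a model of $Z$. On $W$ we have already noted that $q'=p\pi$ satisfies the remaining ones. On $\Omega_1$ take $q'=\ell$. The lift of $r$ translates almost all points of $\Lambda$ by $\theta$, and the lift of $r_I$ moves almost all points of $\Lambda\cap(0,\theta)$. As $\ell$ is equivariant and has finite fibres, the hypotheses hold here too. This proves the claim.

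Now apply \eqref{eqn:count} to $P$ and $q$. The function $x\mapsto|P^{-1}(x)|-|q^{-1}(x)|$ has finite support. On $\bS$ it is constant on the cosets of $\Lambda$, so it vanishes there. Its value at $\ast$ is $b$. Hence
\[
    [\Omega:Z]\geq[\Omega':Z]=b\geq0\ .
\]
If $Z=\bS$, the vanishing at a point of $\Lambda$ says that $b+2n_+=1$. So $b=1$ in this case.
\end{proof}

\subsection{The Denjoy circle}
The near action of $\hG$ on $\bS$ is not faithful. We obtain a faithful one by turning the points of $L$ into intervals.

Let $\mathbf{T}$ be the circle obtained from $\bS$ by replacing each point $y=n\theta$ by a closed interval $[y^-,y^+]$ of length $2^{-|n|}$. It is the disjoint union of $X$ and the open intervals $J_y=(y^-,y^+)$ for $y\in\Lambda$. Let $\mathbf{C}$ be a further circle, written as the union of a point $o$ and an open interval $J_\ast$. Choose homeomorphisms $c_y\colon\R\to J_y$ for $y\in L$ such that $c_{n\theta}$ is increasing for $n\geq0$ and decreasing for $n<0$. This gives an identification of sets
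\[
    \mathbf{T}\sqcup\mathbf{C}=X\sqcup(L\times\R)\sqcup\{o\}\ .
\]
We let $\hG\times\Z^2$ act on it as follows. The element $((g,\sigma),(i,j))$ fixes $o$, acts on $X$ by $g$, and acts on $L\times\R$ by
\[
    (y,t)\mapsto(\sigma(y),\,t+i+j\sqrt2)\ .
\]

\begin{lemma}\label{lem:denjoy}
Every element of $\hG\times\Z^2$ acts on $\mathbf{T}\sqcup\mathbf{C}$ by a map that is continuous outside a finite set.
\end{lemma}
\begin{proof}
The group $\Z^2$ preserves the cyclic order on both circles, so it acts by homeomorphisms. Let $\gamma=(g,\sigma)\in\hG$. Call $y\in\Lambda$ \emph{good} if
\begin{enumerate}[(i)]
    \item $g$ agrees with an isometry $d\in D$ on both sides of $y$, and $\sigma(y)=d(y)$,
    \item the map $c_{d(y)}c_y^{-1}\colon J_y\to J_{d(y)}$ is increasing if $d$ is a rotation and decreasing if $d$ is a reflection.
\end{enumerate}
Only finitely many isometries occur in $g$. For fixed $k$ and almost all $n$, the integer $n+k$ has the same sign as $n$, while $k-n$ has the opposite sign. Hence almost all $y\in\Lambda$ are good.

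Choose a finite set $E\subset\Lambda$, with at least two elements, outside which all points are good. If $a,b$ are consecutive points of $E$, then $g$ is a single isometry on the arc $(a,b)$. By (i) and (ii), $\gamma$ maps the closed arc $[a^+,b^-]$ of $\mathbf{T}$ monotonically and bijectively onto a closed arc of $\mathbf{T}$. So its restriction to this arc is continuous. The rest of $\mathbf{T}\sqcup\mathbf{C}$ consists of $o$ and the finitely many intervals $J_y$ with $y\in E\cup\{\ast\}$. Each of these is mapped homeomorphically onto $J_{\sigma(y)}$.
\end{proof}

\subsection{The groups $G_m$}
For $m\geq2$ let
\[
    G_m=\hG\times\Z^2\times\Z/m\ ,\qquad M=(\bS\times\Z/m)\sqcup\mathbf{T}\sqcup\mathbf{C}\ .
\]
On $\bS\times\Z/m$ we use the near action in which $\hG$ acts on the first coordinate, $\Z/m$ translates the second and $\Z^2$ acts trivially. On $\mathbf{T}\sqcup\mathbf{C}$ we use the action above, with $\Z/m$ acting trivially. No non-trivial element fixes almost all points of $M$, as one sees from $L\times\R$ and $\bS\times\Z/m$.

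The space $M$ is a disjoint union of $m+2$ circles. Opening each of them into a half-open arc and placing these arcs end to end gives a bijection $M\to\bS$ that is a homeomorphism between the complements of finite sets. By Lemma \ref{lem:denjoy} it identifies $G_m$ with a subgroup of $\PC$, and the near action on $M$ with the one on $\bS$.

\begin{theorem}\label{thm:defect}
Let $m\geq2$. The group $G_m\leq\PC$ is finitely generated and amenable, and it has a realization on $\bS\sqcup Y$ if and only if $|Y|\geq m-1$. In particular, it is stably realizable but not realizable.
\end{theorem}
\begin{proof}
The first assertion follows from Lemma \ref{lem:fg}. For the second we work with $M$ in place of $\bS$. Put
\[
    Z_1=\bS\times\Z/m\ ,\qquad Z_2=L\times\R\ ,\qquad Z_3=X\ ,
\]
so that $M=Z_1\sqcup Z_2\sqcup Z_3\sqcup\{o\}$.

The group $G_m$ has a genuine action on
\[
    \Big(\big((\bS\setminus\Lambda)\sqcup L\big)\times\Z/m\Big)\sqcup Z_2\sqcup Z_3\ ,
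\]
which is a model of $M$. This set is obtained from $M$ by removing $o$ and adding the $m$ points of $\{\ast\}\times\Z/m$. If $|Y|=m-1$, we identify these points with $\{o\}\sqcup Y$ and obtain a realization on $M\sqcup Y$. For larger $Y$ we add fixed points.

Conversely, consider a realization on $M\sqcup Y$ with $Y$ finite. Let $\Theta_1$ be the set of points with trivial stabiliser in $\Z/m$. Let $\Theta_2$ be the set of the remaining points that are moved by $\Z^2$, and let $\Theta_3$ be the rest. These sets are $G_m$-invariant, since $\Z/m$ and $\Z^2$ are central. Looking at the elements of $\Z/m$ and at the two generators of $\Z^2$, we see that $\Theta_i\triangle Z_i$ is finite. So each $\Theta_i$ is a model of $Z_i$, and
\begin{equation}\label{eqn:total}
    [\Theta_1:Z_1]+[\Theta_2:Z_2]+[\Theta_3:Z_3]=|Y|+1\ .
\end{equation}
The group $\Z^2$ acts freely on $Z_2$, so $[\Theta_2:Z_2]\geq0$ by Lemma \ref{lem:plane}. Proposition \ref{prop:excess} gives $[\Theta_3:Z_3]\geq0$.

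For the first term choose a finite set $E\subset\bS$ such that $(\bS\setminus E)\times\Z/m$ is contained in $\Theta_1$ and $\Z/m$ acts on it in the standard way. Its complement in $\Theta_1$ is a finite free $\Z/m$-set. Let $E'$ be the set of orbits in this complement. Then
\[
    \Omega=\Theta_1/(\Z/m)=(\bS\setminus E)\sqcup E'
\]
is a model of the near action of $\hG$ on $\bS$. By Proposition \ref{prop:excess},
\[
    [\Theta_1:Z_1]=m\,(|E'|-|E|)=m\,[\Omega:\bS]\geq m\ .
\]
Now \eqref{eqn:total} yields $|Y|\geq m-1$.
\end{proof}

\begin{remark}
The groups $G_m$ are not groups of piecewise isometries. Our argument does not decide whether a subgroup of $\IET$ can be stably realizable without being realizable. By Corollary \ref{cor:classification} this does not happen between $\IETp_\Lambda$ and $\IET_\Lambda$.
\end{remark}

\section{Measurable realizations}\label{sec:measurable}
Finally, we allow changes on null sets. We use the action on pairs of one-sided germs, which underlies the commensurating actions in \cite{CorComm}. It contains the near action on $\bS$, and the additional points can all be placed in one Cantor set.

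\begin{theorem}\label{thm:measurable}
Let $K\subset\bS$ be any Cantor set. There is a homomorphism $\rho$ from $\PC$ to the group of Borel bijections of $\bS$ such that, for every $g\in\PC$,
\[
    \rho(g)(x)=g(x)\quad\text{for all but finitely many } x\notin K\cup g^{-1}(K)\ .
\]
If $K$ has Lebesgue measure zero, then for every $g\in\IET$ the map $\rho(g)$ preserves Lebesgue measure and agrees with $g$ outside a null set.
\end{theorem}
\begin{proof}
Identify $\bS^\pm$ with the standard Borel space $\bS\times\{+,-\}$, and let $\Omega$ be the standard Borel space of its two-element subsets. The group $\PC$ acts on $\Omega$ by Borel bijections. Regard $\bS$ as a Borel subset of $\Omega$ by means of $x\mapsto\{x^+,x^-\}$. If $g$ is a local homeomorphism at $x$, then
\[
    g\{x^+,x^-\}=\{g(x)^+,g(x)^-\}\ .
\]
So the action on $\Omega$ agrees with the near action at all but finitely many points of $\bS$.

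Both $K$ and $K\sqcup(\Omega\setminus\bS)$ are uncountable standard Borel spaces, so they are Borel isomorphic \cite[Theorem 15.6]{Kechris}. Extend an isomorphism $K\sqcup(\Omega\setminus\bS)\to K$ by the identity on $\bS\setminus K$ to a Borel isomorphism $\beta\colon\Omega\to\bS$. Then $\rho(g)=\beta g\beta^{-1}$ is a homomorphism with the stated property.

If $K$ is null and $g\in\IET$, then $K\cup g^{-1}(K)$ is null. Thus $\rho(g)$ and its inverse $\rho(g^{-1})$ agree outside null sets with measure preserving maps. They are therefore measure preserving themselves.
\end{proof}

\end{document}
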